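# The integrability threshold for invariant metrics of weakly mixing diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunesch and Kunde proved that, for every Liouville number $\alpha$, weakly mixing diffeomorphisms preserving a measurable Riemannian metric are dense in $\mathcal A_\alpha(M)$. We show that the metric can be chosen with $L^p$ distortion for every $p<2$, and that the derivative can at the same time be weakly mixing on the oriented orthonormal frame bundle. This disproves the $L^1$ conjecture of Gunesch and Katok and shows that Furman's $L^2$ obstruction is sharp. We also determine all possible pairs of integrability exponents for the norm and its inverse, and give real-analytic examples on tori.

## 1. Introduction

Let $M$ be a compact connected smooth manifold of dimension $m\ge2$, possibly with boundary. Let $S$ be a nontrivial smooth action of $\mathbb T=\mathbb R/\mathbb Z$ on $M$ preserving a smooth volume $\nu$, with $\nu(M)=1$. Write
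$$\mathcal A_\alpha(M)=\overline{\{HS_\alpha H^{-1}:H\in \mathrm{Diff}^\infty(M,\nu)\}},\qquad \mathcal A(M)=\overline{\bigcup_\alpha\mathcal A_\alpha(M)},$$
with closures in the $C^\infty$ topology.

Fix a smooth metric $g_0$. For a measurable Riemannian metric $g$, put
$$\Lambda_g^+(x)=\max_{0\ne w\in T_xM}\frac{|w|_g}{|w|_{g_0}},\qquad \Lambda_g^-(x)=\max_{0\ne w\in T_xM}\frac{|w|_{g_0}}{|w|_g}.$$
The metric has *$L^p$ distortion* if both functions lie in $L^p(\nu)$. This does not depend on $g_0$.

Let $\mathcal F$ be the bundle of all linear frames of $M$, and let $\hat f$ be the map of $\mathcal F$ induced by a diffeomorphism $f$. Let $\nu_g$ be the probability measure on $\mathcal F$ that projects to $\nu$ and is, in each fibre, Haar measure on the positively oriented $g$-orthonormal frames. If $f$ preserves $\nu$, $g$ and the orientation, we call $(\hat f,\nu_g)$ the *frame extension*. When $M$ is not orientable we use a measurable orientation, whose existence and invariance are then part of our assertions. Both $f$ and its projectivized derivative extension are factors of the frame extension.

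### Previous results

- Using the method of Anosov and Katok [AK], Gunesch and Katok [GK] constructed weakly mixing diffeomorphisms preserving a measurable metric. Gunesch and Kunde [GKu], building on Fayad and Saprykina [FS], proved that these are dense in $\mathcal A_\alpha(M)$ for every Liouville $\alpha$. Kunde [K1] gave real-analytic examples on tori.
- Kunde obtained an ergodic projectivized derivative extension on surfaces [K2], and in every dimension for every Liouville $\alpha$ [K3]. Banerjee, Khurana and Kunde [BKK] obtained a weakly mixing projectivized extension in dimension two, including a real-analytic example on $\mathbb T^2$.
- Furman, in the appendix to [GK], proved that a weakly mixing diffeomorphism cannot preserve a metric with $L^2$ distortion. Gunesch and Katok conjectured that $L^1$ distortion is also impossible ([GK, Conjecture 3.7], as stated in [GKu, §1]).

To my knowledge, no exponent in $[1,2)$ had been decided.

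### New results

**Theorem A.** *Let $\alpha$ be Liouville, and let $a,b\ge 1/m$ satisfy $a+b=1$. There is a dense set of $f\in\mathcal A_\alpha(M)$, each of which preserves a measurable Riemannian metric $g$ such that:*

1. *$\Lambda_g^+\in L^p$ for all $p<1/a$, and $\Lambda_g^-\in L^s$ for all $s<1/b$;*
2. *the frame extension $(\hat f,\nu_g)$ is weakly mixing.*

*In particular, for $a=b=\frac12$, the map $f$ is weakly mixing and $g$ has $L^p$ distortion for every $p<2$.*

Each of the two conclusions strengthens the main theorem of [GKu]. The first disproves the conjecture. The second also strengthens [K3] and extends [BKK] to all dimensions and to full frames. The exponents are optimal:

**Theorem B.** *For $p,s\in(0,\infty]$ the following are equivalent.*

1. *Some weakly mixing $C^1$ diffeomorphism of $(M,\nu)$ preserves a measurable metric with $\Lambda^+_g\in L^p$ and $\Lambda_g^-\in L^s$.*
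2. *$p<m$, $s<m$ and $\frac1p+\frac1s>1$.*
3. *Diffeomorphisms as in (1) are dense in $\mathcal A_\alpha(M)$ for every Liouville $\alpha$.*

If distortion is measured with quadratic forms instead of norms, all exponents are halved. Thus Theorem B settles the integrability question in either normalization.

When $\alpha$ is not prescribed, one can come arbitrarily close to $L^2$.

**Theorem C.** *Let $\Phi_0:[1,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\Phi_0(t)=o(t^2)$. There is a dense set of $f\in\mathcal A(M)$, each of which preserves a measurable metric $g$ with weakly mixing frame extension and*
$$\int\Phi_0\big(\max(\Lambda_g^+,\Lambda_g^-)\big)\,d\nu<\infty .$$
*On $\mathbb T^m$ with Lebesgue measure, $m\ge2$, there is a real-analytic diffeomorphism with these properties.*

### The idea

The earlier constructions use conjugacies that are isometries, or nearly so, off a small set. We instead start from an arbitrary conjugacy and correct it by a bounded number of fine shears. We also change the rotation-invariant metric in the model.

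The correction has derivative of order $1/\varepsilon$ on walls of measure of order $\varepsilon$. These walls are unions of circle orbits, so we may choose the invariant metric on them freely. A suitable choice splits a shear of size $\varepsilon^{-1}$ into a norm of size $\varepsilon^{-a}$ and an inverse norm of size $\varepsilon^{-b}$.

Fine shears are the corrugations of Nash–Kuiper and Gromov; for their volume-preserving form compare Müller and Šverák [MS]. Polynomial estimates as a way to reach every Liouville number, and the general shape of the conjugacy in §5, come from [FS]. The analytic approximation in §7 is in the spirit of [Be] and [BKK].

## 2. Theorem B follows from Theorem A

Assume (2). Then $(1-\frac1s,\frac1p)$ meets $[\frac1m,1-\frac1m]$. Theorem A, with $a$ in this intersection, gives (3). Clearly (3) implies (1).

Assume (1), and suppose first that $\frac1p+\frac1s\le1$. The case $p=s=2$ is Furman's theorem. Invariance of $g$ gives
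$$\|Df^n(x)\|_{g_0}\le\Lambda_g^-(f^nx)\,\Lambda_g^+(x).$$
By Hölder's inequality, $\sup_n\int\|Df^n\|\,d\nu<\infty$. Let $\phi\ne0$ be a smooth function of mean zero. The sequence $\phi\circ f^n$ is bounded in $W^{1,1}\cap L^\infty$, so it is precompact in $L^2$ by the Rellich–Kondrachov theorem. By weak mixing, a subsequence tends weakly to zero, and hence strongly. This contradicts $\|\phi\circ f^n\|_2=\|\phi\|_2$. Thus $\frac1p+\frac1s>1$.

The density of $\mathrm{vol}_g$ with respect to $\nu$ is $f$-invariant, hence constant. Comparing singular values gives
$$\Lambda_g^\mp\le C(\Lambda_g^\pm)^{m-1}.$$
If one of the two functions were in $L^m$, the other would be in $L^{m/(m-1)}$, which we have just excluded. Hence $p,s<m$. ∎

## 3. Preliminaries

From now on $a$ and $b$ are fixed as in Theorem A.

### Charts

Let $B=(0,1)^{m-1}$ and $X=\mathbb T\times B$, with Lebesgue measure $\mu$. Write $x=(x_1,\dots,x_m)=(\theta,r)$, where $\theta=x_1$, and let $R_t(\theta,r)=(\theta+t,r)$. A *chart* for a $\nu$-preserving circle action $T$ is a smooth embedding $\Theta:X\to M$ with
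$$\Theta_*\mu=\nu,\qquad \Theta R_t=T_t\Theta.$$
Every effective smooth $\nu$-preserving circle action on $M$ has a chart ([FK, Proposition 5.2]; see also [FSW, Proposition 1]).

We may assume that $S$ is effective: dividing by its finite kernel replaces $\alpha$ by a nonzero integer multiple, which is again Liouville. To prove density it suffices to approximate $S_\alpha$, since the argument then applies to every conjugate of $S$.

Fix a chart for $S$ and orient its image by the chart. If $M$ is orientable, this is the restriction of an orientation of $M$. All charts below will preserve this orientation. By averaging and conformal rescaling, we take $g_0$ to be $S$-invariant with volume $\nu$.

### Metrics

Let $\mathcal M$ be the space of measurable metrics with volume $\nu$, modulo null sets. It is complete for the distance
$$\int\min\Big(1,\max_{w\ne0}\big|\log(|w|_g/|w|_{g'})\big|\Big)\,d\nu,$$
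which defines convergence in measure.

A *gauge* is a continuous nondecreasing function $\Phi:[1,\infty)\to[0,\infty)$ with $\Phi(t)=o(t)$. Put
$$\Delta_g=\max\big((\Lambda_g^+)^{1/a},(\Lambda_g^-)^{1/b}\big),\qquad \mathcal E_\Phi(g)=\int\Phi(\Delta_g)\,d\nu .$$
By Fatou's lemma, $\mathcal E_\Phi$ is lower semicontinuous on $\mathcal M$.

### Correlations

For a measure-preserving map $R$ of a probability space, put
$$\operatorname{Cor}(\varphi,R)=\int(\varphi\circ R)\,\bar\varphi-\Big|\int\varphi\Big|^2 .$$
By the Cauchy–Schwarz inequality,
$$|\operatorname{Cor}(\varphi,R)-\operatorname{Cor}(\varphi',R)|\le\|\varphi-\varphi'\|_2\,(\|\varphi\|_2+\|\varphi'\|_2).\tag{1}$$
For $\phi\in C_c(\mathcal F)$, $f\in\mathrm{Diff}^\infty(M,\nu)$ and $g\in\mathcal M$, not necessarily invariant, put
$$c_\phi(f,g)=\int(\phi\circ\hat f)\,\bar\phi\,d\nu_g-\Big|\int\phi\,d\nu_g\Big|^2.$$
Fix a sequence $(\phi_n)$ that is uniformly dense in $C_c(\mathcal F)$, and let
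$$\mathcal U_n=\{(f,g): |c_{\phi_n}(f^j,g)|<\tfrac12\text{ for some }j\ge1\}.$$

**Lemma 1.** *The function $c_\phi$ is jointly continuous, with the $C^1$ topology on $f$. In particular, $\mathcal U_n$ is open. The condition $\hat f_*\nu_g=\nu_g$ is closed, and it implies that $f$ preserves $g$ and the orientation almost everywhere. If it holds and $(f,g)\in\bigcap_n\mathcal U_n$, then $(\hat f,\nu_g)$ is weakly mixing.*

*Proof.* The measure $\nu_g$ depends weakly continuously on $g$, as one sees by passing to almost everywhere convergent subsequences. The function $\phi\circ\hat f$ depends continuously on $f$ in the uniform norm. This proves continuity and closedness. Invariance of $g$ and of the orientation follows from uniqueness of the disintegration of $\nu_g$ over $\nu$.

If $(\hat f,\nu_g)$ is not weakly mixing, it has an eigenfunction $\varphi$ of mean zero and norm one. Then $|\operatorname{Cor}(\varphi,\hat f^j)|=1$ for all $j$. Choose $n$ with $\|\phi_n-\varphi\|_2<\frac1{10}$. By (1), $(f,g)\notin\mathcal U_n$. ∎

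### Moderate families

In §§4–6 the objects depend on an integer $q\to\infty$, usually omitted from the notation, and assertions are made for all large $q$. *Fixed* means independent of $q$. The letter $c$ denotes constants depending only on $m$.

A family of numbers is *moderate* if it is $O(q^d)$ for some $d$. A family of smooth maps is moderate if each of its $C^n$ norms is moderate; the exponent may depend on $n$. Products and compositions of a fixed number of moderate maps are moderate. By Cramer's rule and the chain rule, so are the inverses of moderate volume-preserving diffeomorphisms.

The letter $K$ denotes a fixed closed cube in $B$ with rational vertices, and $X_K=\mathbb T\times K$. *Periodic* means invariant under $R_{1/q}$. Let $\mathcal G_q(K)$ be the group generated by the time-one maps of smooth periodic divergence-free vector fields supported in $X_K$. Its elements preserve $\mu$ and commute with $R_{1/q}$.

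## 4. Straightening a field of frames

For $i\ne j$ let $E_{ij}(t)=I+t\,e_ie_j^{\mathsf T}$.

**Lemma 2 (one corrugation).** *Let $i\neq j$ and $\eta>0$. Let $\beta\in C_c^\infty(X)$ be periodic, and let $\psi\in C^\infty(\mathbb T)$ have mean zero. There are $N\in2q\mathbb N$ and a smooth periodic divergence-free field, supported in $\operatorname{supp}\beta$, whose time-one map $k$ satisfies*
$$\operatorname{dist}(kx,x)\le\eta,\qquad \big\|Dk(x)-E_{ij}\big(\beta(x)\psi(Nx_j)\big)\big\|\le\eta\qquad(x\in X).$$
*If $\beta$, $\psi$ and $1/\eta$ are moderate, then $N$ and $k$ can be taken moderate.*

*Proof.* Let $\Psi$ be the mean-zero function on $\mathbb T$ with $\Psi''=\psi$. Put $H=N^{-2}\beta(x)\Psi(Nx_j)$ and $V=(\partial_jH)e_i-(\partial_iH)e_j$. This field is periodic and divergence-free, and
$$V=N^{-1}\beta\,\Psi'(Nx_j)\,e_i+N^{-2}\Psi(Nx_j)\big((\partial_j\beta) e_i-(\partial_i\beta) e_j\big).$$
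Put $Z(x)=\beta(x)\psi(Nx_j)e_ie_j^{\mathsf T}$. For some $A$ independent of $N$,
$$|V|\le A/N,\qquad |V_j|\le A/N^2,\qquad\|DV-Z\|\le A/N,\qquad \|Z\|\le A.$$
Let $\varphi_t$ be the flow of $V$. By the first two bounds, both $x$ and the phase $Nx_j$ move by at most $A/N$ for $0\le t\le1$. After enlarging $A$, we therefore have
$$\|DV(\varphi_tx)-Z(x)\|\le A/N\qquad(0\le t\le 1).$$
The number $A$ is moderate if $\beta$ and $\psi$ are.

Fix $x$ and write $Z=Z(x)$. Since $Z^2=0$, the matrices $e^{\pm tZ}=I\pm tZ$ have norm at most $1+A$. The matrix $Y_t=e^{-tZ}D\varphi_t(x)$ solves
$$\dot Y_t=e^{-tZ}\big(DV(\varphi_tx)-Z\big)e^{tZ}\,Y_t,\qquad Y_0=I.$$
Gronwall's inequality gives
$$\|D\varphi_t(x)-(I+tZ)\|\le(1+A)\big(e^{A(1+A)^2/N}-1\big).$$
Both required estimates follow for $N\ge c(1+A)^4/\min(\eta,1)$.

In the moderate case, take the least such $N\in2q\mathbb N$. Then $V$, $D\varphi_t$ and $(D\varphi_t)^{-1}$ are moderate in the respective senses of $C^n$ and uniform norms, uniformly in $t\in[0,1]$. For $n\ge2$,
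$$\tfrac{d}{dt}D^n\varphi_t=DV(\varphi_t)\,D^n\varphi_t+Q_n,$$
where $Q_n$ is a polynomial in derivatives of $V$ and derivatives of $\varphi_t$ of order less than $n$. The propagator of this linear equation is $D\varphi_t(D\varphi_s)^{-1}$, whose norm is moderate. Variation of constants and induction on $n$ show that $k=\varphi_1$ is moderate. ∎

Put $J_+=I$ and $J_-=\operatorname{diag}(-1,-1,1,\dots,1)$.

**Lemma 3 (factorization).** *There is a list of pairs $(i_l,j_l)$, $1\le l\le n$, with $i_l\ne j_l$, which depends only on $m$, has $j_l=1$ for exactly one index $l=l_0$, and has the following property.*

*Let $A\ge1$ be moderate. Put $\ell=qA$ and $P_*=\operatorname{diag}(\ell,\ell^{-1},1,\dots,1)$. There is a moderate $\tau$ such that, for every $F\in SL_m(\mathbb R)$ with $\|F^{\pm1}\|\le A$, there are numbers $t_l^\pm\in[-\tau,\tau]$ satisfying*
$$t_l^-=t_l^+\quad(l<l_0),\qquad t_{l_0}^-=-t_{l_0}^+,$$
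$$\big\|F\,E_{i_1j_1}(t_1^\pm)\cdots E_{i_nj_n}(t_n^\pm)\,P_*^{-1}-J_\pm\big\|\le c/q.\tag{2}$$

*Proof.* We first show that any $Y\in SL_m(\mathbb R)$ with $Ye_1=e_1$ is a product of boundedly many matrices $E_{ij}(t)$ with $j\ne1$, where $|t|$ is polynomially bounded in $\|Y\|$. Write
$$Y=\begin{pmatrix}1&0\\0&Y'\end{pmatrix}\begin{pmatrix}1&w\\0&I\end{pmatrix}.$$
The second factor is a product of matrices $E_{1j}(t)$. If $m=2$, then $Y'=1$. Otherwise apply Gaussian elimination to $Y'\in SL_{m-1}(\mathbb R)$, as follows. Since $\det Y'=1$, its first column has an entry whose reciprocal is polynomially bounded. Adding a multiple of that row to another row creates an entry $1$ in this column. At most one further row addition puts $1$ in the top left corner. Clear the first row and column, and continue by induction.

By inserting factors $E_{ij}(0)$, we may use a single list of index pairs for all such $Y$.

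Now let $F$ be given. Add $\ell^{-1}e_2$ or $-\ell^{-1}e_2$ to $F^{-1}e_1$ to obtain a vector $v$ with
$$|v_2|\ge1/\ell,\qquad|Fv-e_1|\le1/q.$$
Let $Y_0$ be the identity matrix with its second column replaced by $v/v_2$. Then $\det Y_0=1$ and $Y_0e_1=e_1$. With $t=\ell v_2$ we have
$$FY_0E_{21}(\pm t)e_1=\ell w_\pm,\qquad\text{where } w_\pm=\ell^{-1}Fe_1\pm Fv .$$
Note that $|w_\pm\mp e_1|\le2/q$.

Replace the first column of $J_\pm$ by $w_\pm$, and rescale the second column to make the determinant one. The resulting matrix $J'_\pm$ is within $c/q$ of $J_\pm$. Define
$$Y_\pm=\big(FY_0E_{21}(\pm t)\big)^{-1}J'_\pm P_* .$$
Then $\det Y_\pm=1$, $Y_\pm e_1=e_1$, and
$$FY_0E_{21}(\pm t)Y_\pm P_*^{-1}=J'_\pm.$$
The quantities $t$, $Y_0$ and $Y_\pm$ are polynomially bounded in $\ell$. Factoring $Y_0$ and $Y_\pm$ as above proves the lemma. ∎

The next proposition is the main ingredient of the paper. Its point is that $P$ does not depend on $\theta$, and $C$ does not depend on $\varepsilon$.

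**Proposition 4.** *Let $F:X_K\to SL_m(\mathbb R)$ be smooth, periodic and moderate, and let $L_0\geq1$ be moderate. There is a moderate $C$ with the following property. For every choice of $\varepsilon=\varepsilon_q\in(0,\frac1{10})$ there are*

- *a map $k\in\mathcal G_q(K)$ with $\operatorname{dist}(kx,x)\le1/L_0$ for all $x$,*
- *a measurable map $P:K\to SL_m(\mathbb R)$ with finitely many values,*
- *a measurable map $J:\mathbb T\to\{J_+,J_-\}$ with $J(\theta+\frac1{2q})=J(\theta)$,*
- *a set $\Omega\subset X_K$ with $\mu(\Omega)\le c\varepsilon$,*

*such that $W(x)=F(kx)\,Dk(x)\,P(r)^{-1}$ satisfies*
$$\|W(x)-J(\theta)\|\le c/q\qquad\text{on }X_K\setminus\Omega,\tag{3}$$
$$\|W(x)^{-1}\|\le C\varepsilon^{-a},\quad\|W(x)\|\le C\varepsilon^{-b}\qquad\text{on }X_K.\tag{4}$$
*If $1/\varepsilon$ is moderate, then $k$ can be taken moderate.*

*Proof.* **Step 1: freezing $F$.** Let $A$ be a moderate bound for $\|F^{\pm1}\|$. Choose a moderate multiple $L$ of $q$ such that $X_K$ is a union of grid cubes $Q$ of side $1/L$, these cubes have diameter at most $1/L_0$, and
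$$\|F(y)F_Q^{-1}-I\|\le1/q\qquad(y\in Q).\tag{5}$$
Here $F_Q$ is the value of $F$ at the centre of $Q$. Lemma 3 gives $P_*$, $\tau$ and numbers $t_l^\pm(Q)$. We choose the same numbers for cubes that differ by $R_{1/q}$. None of these data depends on $\varepsilon$.

**Step 2: profiles.** Let $\langle t\rangle$ denote the distance from $t$ to $\mathbb Z$. Choose smooth functions $\chi,\psi$ on $\mathbb T$ such that

- $0\le\chi\le1$, $\chi(t)=0$ for $\langle t\rangle\le\varepsilon$, and $\chi(t)=1$ for $\langle t\rangle\ge2\varepsilon$;
- $\int\psi=0$, $|\psi|\le1/\varepsilon$, and $\psi(t)=1$ for $\langle t\rangle\ge\varepsilon$.

We obtain them by rescaling fixed bump functions, so they are moderate if $1/\varepsilon$ is. Let $\sigma_+(t)=\chi(2t)$ on $[0,\frac12]$ and $\sigma_+=0$ on $[\frac12,1]$. Let $\sigma_-(t)=\sigma_+(t-\frac12)$. Put
$$\psi_{l_0}=\sigma_+-\sigma_-,\qquad \psi_l=\psi\quad(l\ne l_0).$$
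Every $\psi_l$ has mean zero, and $|\psi_{l_0}|\le1$.

**Step 3: the map $k$.** We choose frequencies $N_l$ and maps $k_l$ successively for $l=1,\dots,n$. Given the earlier frequencies, put
$$\omega_l(x)=\prod_{i=1}^m\chi(Lx_i)\prod_{l'<l,\ l'\ne l_0}\chi(N_{l'}x_{j_{l'}}).$$
On each cube $Q\subset X_K$ define
$$\beta_l=\begin{cases}\omega_l\,t_l^+(Q),&l\le l_0,\\ \omega_l\,\big(t_l^+(Q)\,\sigma_+(N_{l_0}\theta)+t_l^-(Q)\,\sigma_-(N_{l_0}\theta)\big),&l>l_0,\end{cases}$$
and put $\beta_l=0$ outside $X_K$. This function vanishes near all faces of the cubes. It is smooth and periodic, and $|\beta_l|\le\tau$.

Set $\Gamma=1+\tau/\varepsilon$ and $\eta=(qA^2\Gamma^{2n})^{-1}$. Write $k^{(l)}=k_1\circ\dots\circ k_l$, with $k^{(0)}=\mathrm{id}$. Obtain $N_l$ and $k_l$ from Lemma 2, applied to $i_l,j_l,\beta_l,\psi_l$ with accuracy
$$\eta\big/\big(1+\|D^2k^{(l-1)}\|_\infty\big).$$
Put $k=k^{(n)}$. It preserves every cube $Q$, so $\operatorname{dist}(kx,x)\le1/L_0$. If $1/\varepsilon$ is moderate, then by induction all data in these $n$ steps are moderate, and hence so is $k$.

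Put
$$G_l(x)=E_{i_lj_l}\big(\beta_l(x)\psi_l(N_lx_{j_l})\big),\qquad G=G_1\cdots G_n.$$
Then $\|G_l^{\pm1}\|\le\Gamma$. In the identity
$$Dk^{(l)}(x)=Dk^{(l-1)}(k_lx)\,Dk_l(x),$$
the first factor is within $\eta$ of $Dk^{(l-1)}(x)$, and the second is within $\eta$ of $G_l(x)$. By induction, $\|Dk-G\|\le c\Gamma^n\eta$. Therefore
$$\|F_Q\,Dk\,G^{-1}F_Q^{-1}-I\|\le c/q.$$
Together with (5), this gives
$$W(x)=(I+\xi(x))\,F_Q\,G(x)\,P(r)^{-1},\qquad\|\xi(x)\|\le c/q\quad(x\in Q),\tag{6}$$
for any choice of $P$.

**Step 4: the map $P$.** For $l\ne l_0$, the *$l$-th wall* is the set $\{\langle N_lx_{j_l}\rangle<\varepsilon\}$. Since $j_l\ne1$, membership in this set depends only on $r$.

Let $P_l$ be the diagonal matrix with entry $\varepsilon^{-a}$ in position $j_l$, entry $\varepsilon^b$ in position $i_l$, and all other diagonal entries equal to $\varepsilon^{(a-b)/(m-2)}$. If $m=2$, there are no other entries and $a=b$. In all cases $\det P_l=1$. For $m>2$, the assumption $a,b\ge1/m$ gives $-a\le\frac{a-b}{m-2}\le b$. Using also $a+b=1$, we obtain
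$$\|P_l\|=\varepsilon^{-a},\qquad\|P_l^{-1}\|=\varepsilon^{-b},\qquad E_{i_lj_l}(t)\,P_l^{-1}=P_l^{-1}E_{i_lj_l}(\varepsilon t).\tag{7}$$
Define $P(r)=P_*$ if $r$ lies in no wall. Otherwise define $P(r)=P_l$, where $l$ is the least index of a wall containing $r$.

**Step 5: proof of (3).** Let $\Omega$ be the set of points of $X_K$ at which at least one of
$$\langle Lx_i\rangle\quad(1\le i\le m),\qquad\langle N_lx_{j_l}\rangle\quad(l\ne l_0),\qquad\langle2N_{l_0}\theta\rangle$$
is less than $2\varepsilon$. Then $\mu(\Omega)\le4(m+n)\varepsilon$.

Put $J(\theta)=J_+$ if $N_{l_0}\theta\in[0,\frac12)$ modulo $1$, and $J(\theta)=J_-$ otherwise. Since $2q$ divides $N_{l_0}$, this map has the required period. Off $\Omega$ we have $P=P_*$ and $G_l=E_{i_lj_l}(t_l^\pm(Q))$ for every $l$, with the same sign as in $J(\theta)=J_\pm$. Thus (2) and (6) give (3).

**Step 6: proof of (4).** If $x$ lies in no wall, then $\|G_l(x)^{\pm1}\|\le1+\tau$ for every $l$. By (6),
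$$\|W(x)^{\pm1}\|\le2A\ell(1+\tau)^n.$$
Otherwise let $l$ be the least index of a wall containing $x$. For $l'<l$ we still have $\|G_{l'}(x)^{\pm1}\|\le1+\tau$. For $l'>l$ we have $\omega_{l'}(x)=0$, so $G_{l'}(x)=I$. Finally, $G_l(x)=E_{i_lj_l}(t)$ with $|\varepsilon t|\le\tau$. By (7),
$$GP^{-1}=G_1\cdots G_{l-1}\,P_l^{-1}\,E_{i_lj_l}(\varepsilon t).$$
In both cases (4) holds with $C=2A\ell(1+\tau)^n$, which is moderate and independent of $\varepsilon$. ∎

## 5. A conjugacy with small correlation

Give $X\times SO(m)$ the product of $\mu$ and Haar measure. Let $R_t$ act trivially on the second factor.

**Lemma 5.** *Let $\varphi\in L^2(X\times SO(m))$ and $\delta>0$. There are a fixed cube $K$, a fixed smooth map $O:\mathbb T\to SO(m)$ and a moderate family $h\in\mathcal G_q(K)$ such that the functions*
$$\varphi^q(x,u)=\varphi\big(h(x),O(q\theta)u\big)$$
*satisfy $\limsup_{q\to\infty}|\operatorname{Cor}(\varphi^q,R_{1/2q})|\le\delta$.*

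*Proof.* The map $(x,u)\mapsto(h(x),O(q\theta)u)$ preserves measure. By (1) and scaling, we may assume that $\varphi$ is Lipschitz, has mean zero and satisfies $|\varphi|\le1$. It suffices to obtain a bound by an absolute constant times $\delta$.

*A twist.* As $d\to\infty$, the integral $\int\varphi(\theta+d\,x_2,r,u)\,dr\,du$ tends to $\int\varphi=0$, uniformly in $\theta$. Fix a large $d$, and cut off the function $d\,x_2$ near $\partial B$ on a set of small measure. This gives $\zeta\in C_c^\infty(B)$ such that, with
$$h_0(\theta,r)=(\theta+\zeta(r),r),\qquad \varphi_1(x,u)=\varphi(h_0x,u),$$
we have
$$\Big|\int\varphi_1(\theta,r,u)\,dr\,du\Big|\le\delta\quad\text{for all }\theta.\tag{8}$$
The function $\varphi_1$ is Lipschitz.

*A permutation.* Divide $B$ into congruent cubes $B_1,\dots,B_D$, with centres $r^1,\dots,r^D$, so small that $\varphi_1(\theta,\cdot,u)$ oscillates by at most $\delta$ on each. Divide $(\frac12,1)$ into equal intervals $I_1,\dots,I_D$. There is a diffeomorphism $\bar h$ that maps $I_i\times B_j$ into $I_j\times B_i$ for all $i,j$, apart from a set of total measure at most $\delta$. It can be taken to be a product of time-one maps of divergence-free fields compactly supported in $(\frac12,1)\times B$.

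We recall a proof of this standard fact from [AK]. It suffices to exchange two adjacent boxes, up to arbitrarily small measure, by a flow supported in their union. Identify the union affinely with $[-1,1]^m$, with common face $z_1=0$. The Hamiltonian field of $\varrho=(z_1^{2e}+z_2^{2e})^{1/e}$, $e\in\mathbb N$, is odd and homogeneous of degree one. Its orbits therefore have a common period, and the half-period map is $(z_1,z_2)\mapsto-(z_1,z_2)$. Multiply the field by a cutoff function of $(\varrho,z_3,\dots,z_m)$ with compact support in $(0,1)\times(-1,1)^{m-2}$. The result is smooth and divergence-free. For large $e$, the cutoff can equal one outside a set of arbitrarily small measure, and the half-period map performs the exchange.

*Rotations.* Choose a smooth $O$ with $O=I$ on $[0,\frac12]$ and
$$\Big|\frac1{|I_i|}\int_{I_i}\varphi_1(\theta,r,O(y)u)\,dy-\int\varphi_1(\theta,r,u')\,du'\Big|\le\delta\tag{9}$$
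for all $i,\theta,r,u$. To do so, approximate Haar measure by a finitely supported measure. On each $I_i$, let $O$ spend nearly the corresponding proportions of time at its atoms. This is possible because $SO(m)$ is connected. The estimate is uniform because $\varphi_1$ is Lipschitz.

*The estimate.* Write $\bar h(y,r)=(y',\rho(y,r))$. For integers $j$ and $y\in[0,1)$ put
$$h_1\big(\tfrac{j+y}q,r\big)=\big(\tfrac{j+y'}q,\rho(y,r)\big),\qquad h=h_0\circ h_1.$$
Then $h$ is moderate and belongs to $\mathcal G_q(K)$ for some fixed $K$. Put
$$\gamma(\theta,y,r,u)=\varphi_1(\theta,\rho(y,r),O(y)u),\qquad y\in\mathbb T.$$
The difference $\varphi^q(x,u)-\gamma(\theta,q\theta,r,u)$ tends to zero uniformly. Also $\gamma(\theta,y,r,u)=\varphi_1(\theta,r,u)$ for $y\in[0,\frac12]$. Since $(\theta,q\theta)$ equidistributes in $\mathbb T^2$,
$$\lim_{q\to\infty}\operatorname{Cor}(\varphi^q,R_{1/2q})=\operatorname{Re}\int\Big(2\int_{1/2}^1\gamma(\theta,y,r,u)\,dy\Big)\overline{\varphi_1(\theta,r,u)}\,d\theta\,dr\,du .$$
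For $y\in I_i$, replace $\rho(y,r)$ by $r^i$. This changes the whole expression by at most $5\delta$. By (9), the expression in parentheses is then within $\delta$ of
$$\frac1D\sum_{i=1}^D\int\varphi_1(\theta,r^i,u')\,du'.$$
By (8) and the choice of the cubes, this has absolute value at most $2\delta$. The limit therefore has absolute value at most $8\delta$. ∎

## 6. The inductive step

A *state* is a triple $(T,\Theta,g)$, where $T$ is conjugate to $S$ in $\mathrm{Diff}^\infty(M,\nu)$, $\Theta$ is an orientation-preserving chart for $T$, and $g\in\mathcal M$ is smooth and $T$-invariant.

For $v\in\mathcal G_q(K)$, the map $\Theta v\Theta^{-1}$ extends by the identity to an element $\bar v\in\mathrm{Diff}^\infty(M,\nu)$. The action $\bar vT\bar v^{-1}$ has the chart $\Theta v$. It agrees with $T$ at all times in $\frac1q\mathbb Z$.

**Proposition 6.** *Let $(T,\Theta,g)$ be a state, let $\phi\in C_c(\mathcal F)$, and let $\Phi_1,\dots,\Phi_d$ be gauges. There is a fixed cube $K$ such that, for large $q$, there are $v=v_q\in\mathcal G_q(K)$ and states $(T^q,\Theta v,g^q)$, with $T^q=\bar vT\bar v^{-1}$, satisfying:*

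1. *$g^q\to g$ in $\mathcal M$, and $\limsup_q\mathcal E_{\Phi_i}(g^q)\le\mathcal E_{\Phi_i}(g)$ for every $i$;*
2. *$|c_\phi(T^q_{1/2q},g^q)|<\frac12$.*

*If every $\Phi_i$ is a power $t^{\kappa_i}$ with $0<\kappa_i<1$, then $v$ can be taken moderate.*

*Proof.* Since $g$ is invariant and has volume $\nu$, there is a smooth positive definite symmetric matrix function $P_0:B\to SL_m(\mathbb R)$ with
$$|D\Theta(x)w|_g=|P_0(r)w|.$$
We also regard $P_0$ as a function on $X$. Define
$$\tilde\phi(x,Y)=\phi\big(D\Theta(x)P_0(x)^{-1}Y\big),\qquad Y\in GL_m(\mathbb R).$$
Apply Lemma 5 with $\delta=\frac14$ to the restriction $\varphi$ of $\tilde\phi$ to $X\times SO(m)$. This gives $K$, $O$, $h$ and $\varphi^q$. Enlarge $K$ so that
$$4\|\phi\|_\infty^2\,\mu(X\setminus X_K)^{1/2}<\tfrac14.\tag{10}$$

Write $O_q(x)=O(q\theta)$. Apply Proposition 4 to
$$F(x)=O_q(x)^{-1}P_0(hx)\,Dh(x),\qquad L_0=q\,(1+\operatorname{Lip}h+\operatorname{Lip}O_q).$$
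The parameter $\varepsilon$ will be chosen below. Put $v=h\circ k$, and extend $P$ by $P_0$ outside $K$. Define $g'\in\mathcal M$ by
$$|D(\Theta v)(x)w|_{g'}=|P(r)w|.$$
This metric is $T^q$-invariant, because $P$ does not depend on $\theta$. It equals $g$ outside $\Theta(X_K)$. On $X_K$, the definitions of $F$ and $W$ give
$$P_0(vx)\,Dv(x)\,P(r)^{-1}=O_q(kx)\,W(x).\tag{11}$$

*Distortion.* The left side of (11) expresses a $g'$-orthonormal frame at $\Theta v(x)$ in a $g$-orthonormal frame. Hence, for tangent vectors $w$ at that point,
$$|w|_{g'}\le\|W(x)^{-1}\|\,|w|_g,\qquad|w|_g\le\|W(x)\|\,|w|_{g'}.$$
By (3), the ratio of the two norms tends uniformly to one outside a set of measure at most $c\varepsilon$. By (4),
$$\Delta_{g'}\le C'/\varepsilon$$
everywhere, where $C'\ge1$ is moderate and independent of $\varepsilon$. Thus
$$\mathcal E_{\Phi_i}(g')\le\mathcal E_{\Phi_i}(g)+o(1)+c\varepsilon\,\Phi_i(C'/\varepsilon).$$
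Since $\Phi_i(t)=o(t)$, we can choose $\varepsilon\le1/q$ with $\varepsilon\,\Phi_i(C'/\varepsilon)\le1/q$ for every $i$. Then $g'$ satisfies assertion 1. For power gauges, put $\kappa=\max_i\kappa_i$ and take
$$\varepsilon=(qC')^{-1/(1-\kappa)}.$$
In that case $1/\varepsilon$ is moderate, and hence so are $k$ and $v$.

*Correlation.* The map $(x,u)\mapsto D(\Theta v)(x)P(r)^{-1}u$ is a measure isomorphism from $X\times SO(m)$ to $(\mathcal F,\nu_{g'})$. It conjugates $R_t$ to the frame extension of $T_t^q$. Let $\Xi$ be the function $\phi$ in these coordinates. Then
$$c_\phi(T^q_{1/2q},g')=\operatorname{Cor}(\Xi,R_{1/2q}).$$
By (11), for $x\in X_K$,
$$\Xi(x,u)=\tilde\phi\big(h(kx),\,O_q(kx)W(x)u\big).$$
Put $\Xi_0(x,u)=\varphi^q(x,J(\theta)u)$. By (3), the choice of $L_0$ and the uniform continuity of $\tilde\phi$ on compact sets, $\Xi-\Xi_0$ tends to zero uniformly on $(X_K\setminus\Omega)\times SO(m)$. Both functions are bounded by $\|\phi\|_\infty$, and $\mu(\Omega)\to0$. By (1) and (10),
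$$\limsup_q\big|\operatorname{Cor}(\Xi,R_{1/2q})-\operatorname{Cor}(\Xi_0,R_{1/2q})\big|<\tfrac14 .$$
The map $(x,u)\mapsto(x,J(\theta)u)$ preserves measure and commutes with $R_{1/2q}$. Hence
$$\operatorname{Cor}(\Xi_0,R_{1/2q})=\operatorname{Cor}(\varphi^q,R_{1/2q}).$$
Lemma 5 now gives assertion 2 for $g'$.

*Smoothing.* Fix $q$. The function $\log(P^{\mathsf T}P)-\log(P_0^2)$ on $B$ is bounded, is supported in $K$, and takes symmetric traceless values. Mollify it, add $\log(P_0^2)$, and exponentiate. In the chart $\Theta v$ this defines smooth $T^q$-invariant metrics with volume $\nu$. They equal $g$ outside a compact subset of $\Theta(X)$, so they are smooth on $M$.

As the mollification radius tends to zero, these metrics converge in measure to $g'$ with uniformly bounded distortion. Their energies converge by dominated convergence, and their correlations converge by Lemma 1. A sufficiently small radius gives $g^q$. ∎

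## 7. Proofs of Theorems A and C

### Proof of Theorem A

Since $\alpha$ is Liouville, there is a sequence $q\to\infty$, with numbers $\alpha^{(q)}\in\frac1q\mathbb Z$, such that $s_q=\alpha-\alpha^{(q)}$ tends to zero faster than every power of $1/q$. We claim that, if $v$ in Proposition 6 is moderate, then along this sequence
$$T^q_\alpha\longrightarrow T_\alpha\quad\text{in }\mathrm{Diff}^\infty(M,\nu).\tag{12}$$
Indeed, $T^q_\alpha=T_{\alpha^{(q)}}\circ T^q_{s_q}$. Outside the fixed invariant compact set $\Theta(X_K)$, the second factor equals $T_{s_q}$. In the chart $\Theta$ it equals $vR_{s_q}v^{-1}$. By the mean value theorem in the time parameter, the $C^n$ distance of this map from the identity is at most $|s_q|$ times a moderate number. The same holds for its inverse. This proves (12).

Give $\mathrm{Diff}^\infty(M,\nu)\times\mathcal M$ a complete metric, and put $\Phi_i(t)=t^{i/(i+1)}$. Start with the state given by $T^{(0)}=S$ and $g_0$. Let $\mathcal B_0$ be any closed ball of positive radius about $(S_\alpha,g_0)$.

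We construct states with actions $T^{(n)}$ and metrics $g_n$, and closed balls $\mathcal B_n$ about $(T^{(n)}_\alpha,g_n)$ of radius in $(0,2^{-n})$, such that
$$\mathcal B_n\subset\mathcal B_{n-1}\cap\mathcal U_n,\qquad\mathcal E_{\Phi_i}(g_n)<\mathcal E_{\Phi_i}(g_{n-1})+2^{-n}\quad(i\le n).\tag{13}$$

Apply Proposition 6 to the previous state, the function $\phi_n$ and the gauges $\Phi_1,\dots,\Phi_n$. By (12), for a suitable large $q$ the pair $(T^q_\alpha,g^q)$ lies in the interior of $\mathcal B_{n-1}$ and satisfies the energy inequalities. Since $\alpha$ is irrational, its positive multiples approximate $1/(2q)$ in $\mathbb T$. Assertion 2 of Proposition 6 and the continuity of $c_{\phi_n}$ therefore give $(T^q_\alpha,g^q)\in\mathcal U_n$. Take this as the next state, and choose $\mathcal B_n$ sufficiently small.

The pairs $(T^{(n)}_\alpha,g_n)$ converge to a pair
$$(f,g)\in\mathcal B_0\cap\bigcap_n\mathcal U_n.$$
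Each $T^{(n)}$ is conjugate to $S$, so $f\in\mathcal A_\alpha(M)$. By Lemma 1, $f$ preserves $g$ and its frame extension is weakly mixing.

By (13) and lower semicontinuity, $\mathcal E_{\Phi_i}(g)\le\mathcal E_{\Phi_i}(g_i)+1<\infty$ for every $i$. Thus $\Delta_g\in L^\kappa$ for all $\kappa<1$, which is conclusion 1 of the theorem. Since $\mathcal B_0$ was arbitrary, $f$ can be taken arbitrarily close to $S_\alpha$. ∎

### Proof of Theorem C

Take $a=b=\frac12$ and the single gauge $\Phi(t)=\Phi_0(\sqrt t)$. Repeat the preceding induction with $f_n=T^{(n)}_{\alpha_n}$. Here $\alpha_0$ is arbitrary, and the later $\alpha_n$ are irrational numbers chosen during the induction.

Only the use of (12) changes. Let $T=T^{(n-1)}$, and let $\alpha^{(q)}\in\frac1q\mathbb Z$ be nearest to $\alpha_{n-1}$. Then
$$T^q_{\alpha^{(q)}}=T_{\alpha^{(q)}}\longrightarrow f_{n-1}.$$
First fix a large $q$, and then choose an irrational $\alpha_n$ sufficiently close to $\alpha^{(q)}$. This makes $f_n$ as close to $f_{n-1}$ as required, with no bound on $v$. The density statement follows.

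Now let $M=\mathbb T^m\supset X$ and $S=R$. Let $\mathcal H$ be the group generated by the shears
$$x\mapsto x+w\cos(2\pi\,\mathbf n\cdot x+\vartheta),\qquad\mathbf n\in\mathbb Z^m,\quad w\in\mathbb R^m,\quad w\cdot\mathbf n=0,\quad\vartheta\in\mathbb R.$$
Each shear is the time-one map of the field $w\cos(2\pi\,\mathbf n\cdot x+\vartheta)$. Elements of $\mathcal H$ preserve volume and lift to biholomorphisms of $\mathbb C^m$. We run the induction with states for which $T=HRH^{-1}$ and $\Theta=H|_X$, where $H\in\mathcal H$.

Fix $q$, and extend the map $v$ of Proposition 6 by the identity to $\mathbb T^m$. It is a product of time-one maps of periodic divergence-free fields. The Fourier series of each such field consists of shear fields with $q\mid\mathbf n_1$. Truncate these series and apply the Lie–Trotter product formula, which converges in $C^1$ for smooth fields on a closed manifold. This gives $\tilde v\in\mathcal H$ that commutes with $R_{1/q}$ and is arbitrarily $C^1$-close to $v$.

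Put $H'=H\tilde v$. Replace $T^q$ by $H'RH'^{-1}$, and replace $g^q$ by
$$(H\tilde vv^{-1}H^{-1})_*\,g^q.$$
With the chart $H'|_X$, this is a state of the required form. Its metric is arbitrarily uniformly close to $g^q$, and its time-$1/(2q)$ map is arbitrarily $C^1$-close to $T^q_{1/2q}$. The strict inequalities used in the induction therefore persist. The new action still agrees with $T$ on $\frac1q\mathbb Z$.

By choosing first $q$, then $\tilde v$, and then $\alpha_n$, we can also make the lifts of $f_n$ and $f_{n-1}$ differ by less than $2^{-n}$ on the ball of radius $n$ in $\mathbb C^m$. The limit diffeomorphism then has an entire lift, so it is real-analytic. ∎
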